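# A short proof of Mitchell's theorem on the approachability ideal $I[\omega_2]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitchell proved, from a $\kappa^+$-Mahlo cardinal $\kappa$, that it is consistent that $I[\omega_2]$ contains no stationary set of ordinals of cofinality $\omega_1$. We give a short, self-contained proof from the same hypothesis. We add $\kappa^+$ Cohen reals and then force with countably generated conditions subject to one constraint: the part of a condition inside any of its models must belong to the extension by the Cohen reals indexed in that model. The proof uses no square sequence and no countable models as side conditions.

## 1. Introduction

For a sequence $A=\langle a_\xi:\xi<\omega_2\rangle$, let $B(A)$ be the set of $\nu<\omega_2$ that have a cofinal subset of order type $\operatorname{cf}(\nu)$ whose proper initial segments all belong to $\{a_\xi:\xi<\nu\}$. Shelah's ideal $I[\omega_2]$ consists of the sets contained, up to a nonstationary set, in some $B(A)$.

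**Previous results.** Answering a question of Shelah [8], Mitchell [6] proved that if a $\kappa^+$-Mahlo cardinal $\kappa$ is consistent, then it is consistent that $I[\omega_2]$ contains no stationary subset of $\operatorname{Cof}(\omega_1)$. The hypothesis is optimal by a result of Shelah [5, Theorem 13].

Mitchell's proof takes about forty pages. It uses finite conditions with countable models as side conditions, and controls the interaction of these models with a $\square_\kappa$-sequence, "fences" and "proxies". Gilton and Krueger [2] gave a second proof from the same hypothesis, in over ninety pages, within a general theory of adequate sets. It also uses $\square_\kappa$ and proxies. Mohammadpour and Veličković [7] obtained a stronger principle using virtual models, starting from a supercompact cardinal and an inaccessible above it. I know of no other proofs.

**What is new.** We prove Mitchell's theorem in the following form.

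**Theorem.** *Let $\kappa$ be $\kappa^+$-Mahlo, and let $W$ be the extension of $V$ by $\kappa^+$ Cohen reals. In $W$ there is a $\kappa^+$-c.c. poset $\mathbb Q$ that adds no new $\omega$-sequences and forces that $\kappa=\omega_2$ and that $I[\omega_2]$ contains no stationary subset of $\operatorname{Cof}(\omega_1)$.*

The new ingredients are the poset $\mathbb Q$ and the fusion argument of Section 5. They replace the analysis of countable side conditions, which occupies most of [6] and [2]. Neither $\square_\kappa$ nor $2^\kappa=\kappa^+$ is assumed, and only textbook facts about forcing and stationary sets are quoted.

**What is borrowed.** The overall plan is Mitchell's [6]. One adds $\kappa^+$ clubs whose points $\lambda$ of uncountable cofinality are regular in suitable intermediate models. One then shows that a sequence approaching $\lambda$ would belong to the intermediate model. Lemma 2 is an instance of his notion of a strongly generic condition. Confining parts of a countable condition to smaller Cohen extensions goes back to Mitchell [4], as does the splitting argument in Lemma 9. See also [5], which treats a weak variant of the theorem. Lemma 9 is a weak form of Hamkins's approximation property [3].

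## 2. Preliminaries

Throughout, "inaccessible" means inaccessible in $V$.

### The hypothesis

For $S\subseteq\kappa$, let $\operatorname{Tr}(S)$ be the set of inaccessible $\lambda<\kappa$ such that $S\cap\lambda$ is stationary in $\lambda$. Let $T_0$ be the set of inaccessibles below $\kappa$, let $T_{\alpha+1}=T_\alpha\cap\operatorname{Tr}(T_\alpha)$, and take diagonal intersections at limits. An inaccessible $\kappa$ is *$\kappa^+$-Mahlo*, or *greatly Mahlo* [1], if $T_\alpha$ is stationary for every $\alpha<\kappa^+$.

Fix such a $\kappa$. Let $\mathcal F$ be the filter of sets that contain some $T_\alpha$ up to a nonstationary set. It contains $T_0$ and all clubs, and its members are stationary. It is closed under diagonal intersections, because any $\kappa$ indices are bounded in $\kappa^+$. It is closed under $\operatorname{Tr}$, because $S\supseteq T_\alpha\cap C$ with $C$ club gives $\operatorname{Tr}(S)\supseteq T_{\alpha+1}\cap\lim C$.

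### Models

Work in $V$. Fix bijections $e_\alpha:\kappa\to\alpha$ for $\kappa\le\alpha<\kappa^+$. A set $Y\subseteq\kappa^+$ is a *model of height $\lambda$* if $Y\cap\kappa=\lambda$ is inaccessible and, for every $\beta\in Y\setminus\kappa$,
$$Y\cap\beta=e_\beta[\lambda]\qquad\text{and}\qquad S_\beta\cap\lambda\text{ is stationary in }\lambda,$$
where
$$S_\beta=\{\mu<\kappa: e_\beta[\mu]\text{ is a model of height }\mu\}.$$
This is a legitimate recursion, since $S_\beta$ depends only on the $S_{\beta'}$ with $\beta'<\beta$.

We write $\lambda_Y$ for the height of $Y$, and call $Y$ *small* if $\lambda_Y<\kappa$. Proper initial segments of $Y$ have size at most $\lambda_Y$, so $|Y|\le\lambda_Y^+$. A *cut* of $Y$ is a set $Y\cap\gamma$ with $\kappa\le\gamma\le\kappa^+$. Every cut of $Y$ is a model of the same height. Let $\operatorname{Cut}(Y)$ be the set of cuts of $Y$.

**Lemma 1.**

(a) *Every $S_\alpha$ is stationary. Hence the models of height $\kappa$ are exactly the ordinals in $[\kappa,\kappa^+]$.*

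(b) *If $Y,Z$ are models and $\lambda_Y\le\lambda_Z$, then $Y\cap Z$ is a cut of $Y$.*

*Proof.* (a) We show $S_\alpha\in\mathcal F$ by induction. For $\kappa\le\beta<\alpha$ let
$$U_\beta=\{\lambda\in\operatorname{Tr}(S_\beta): e_\alpha[\lambda]\cap\beta=e_\beta[\lambda]\}.$$
The equation holds on a club, so $U_\beta\in\mathcal F$. Now $S_\alpha$ is the set of inaccessible $\lambda<\kappa$ such that $e_\alpha[\lambda]\cap\kappa=\lambda$ and $\lambda\in U_\beta$ for all $\beta\in e_\alpha[\lambda]\setminus\kappa$. This is the intersection of $T_0$, a club, and a diagonal intersection of the $U_\beta$.

(b) We have $Y\cap\kappa\subseteq Z$. If $\beta\in Y\cap Z$ and $\beta\ge\kappa$, then $Y\cap\beta=e_\beta[\lambda_Y]\subseteq e_\beta[\lambda_Z]\subseteq Z$. ∎

### Cohen reals

Let $\mathbb C$ be the poset of finite partial functions from $\kappa^+\times\omega$ to $2$. Let $c:\kappa^+\times\omega\to2$ be generic, and put $W=V[c]$ and $c_\zeta(n)=c(\zeta,n)$.

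For $a\subseteq\kappa^+$ in $V$ and $s\in\mathbb C$, write $s{\upharpoonright}a$ and $c{\upharpoonright}a$ for the restrictions to $a\times\omega$. Put
$$W_a=V[c{\upharpoonright}a].$$
An *$a$-name* is a name for the forcing that adds $c{\upharpoonright}a$. Index sets such as $a$ always belong to $V$. We use the following standard facts.

- **(C1)** $\mathbb C$ is c.c.c., so it preserves cofinalities and stationary sets. A countable subset of $V$ in $W_a$ is covered by a countable set in $V$, and belongs to $W_d$ for some countable $d\subseteq a$.
- **(C2)** By mutual genericity, a subset of $V$ that belongs to both $W_a$ and $W_{a'}$ belongs to $W_{a\cap a'}$. Also, $c_\zeta\in W_a$ if and only if $\zeta\in a$.
- **(C3)** Changing finitely many values of $c$ gives another generic, and changes none of the $W_a$.

## 3. The forcing

Work in $W$. A *precondition* is a set $p=f_p\cup\mathcal M_p$, where

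- $f_p$ is a countable partial function from $\kappa^+\times\kappa$ to $2$;
- $\mathcal M_p$ is the set of all cuts of the members of some countable set of small models, called *generators* of $p$.

The *frames* of $p$ are the members of $\mathcal M_p$ together with all ordinals in $[\kappa,\kappa^+]$. For any model $Y$, put
$$p|Y=\bigl(f_p{\upharpoonright}(Y\times\lambda_Y)\bigr)\cup\{Z\in\mathcal M_p: Z\subseteq Y\text{ and }\lambda_Z<\lambda_Y\}.$$

**Definition.** $\mathbb Q$ is the set of preconditions $p$ such that
$$p|Y\in W_Y\quad\text{for every frame }Y\text{ of }p.\tag{$*$}$$
The order is reverse inclusion: $q\le p$ if $q\supseteq p$.

Note that $p|Y=p\cap R_Y$, where $R_Y\in V$ consists of the elements of $(Y\times\lambda_Y)\times2$ and the models $Z\subseteq Y$ of smaller height. We write $u|Y=u\cap R_Y$ for arbitrary sets $u$ as well. Clearly $(p|Y)|Z=p|(Y\cap Z)$ and $p|\kappa^+=p$. Lemma 1 gives two facts about frames.

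- **(F1)** The frames of $p$ are closed under cuts and finite intersections.
- **(F2)** If $Y$ is a frame of $p$ and $Z\subseteq Y$ is a model, then $Z$ is a frame of $p$ if and only if $\lambda_Z=\lambda_Y$ or $Z\in p|Y$.

For a model $Y$, let
$$\mathbb Q_Y=\{r\in\mathbb Q\cap W_Y: r=r|Y\}.$$
We always regard $\mathbb Q_Y$ as a forcing over $W$.

**Lemma 2 (amalgamation).** *Let $Y$ be a frame of $p\in\mathbb Q$. Then $p|Y\in\mathbb Q_Y$. If $p|Y\subseteq r\in\mathbb Q_Y$, then $p\cup r\in\mathbb Q$.*

*Proof.* The models in $p|Y$ are generated by the sets $Z\cap Y$, where $Z$ is a generator of $p$ with $\lambda_Z<\lambda_Y$. So $p|Y$ is a precondition. Each of its frames $Z$ is a frame of $p$, so $(p|Y)|Z=(p|Z)|Y\in W_Z$. Thus $p|Y\in\mathbb Q_Y$.

Since $f_r$ extends $f_p{\upharpoonright}(Y\times\lambda_Y)$ and has its domain inside $Y\times\lambda_Y$, the set $p\cup r$ is a precondition. Let $Z$ be one of its frames. If $Z\in r$, then $Z\subseteq Y$, so $(p\cup r)|Z=r|Z\in W_Z$.

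Otherwise $Z$ is a frame of $p$. Then $p|Z\in W_Z$, and it suffices to show that $r|Z=r|(Y\cap Z)$ belongs to $W_{Y\cap Z}$.

- If $\lambda_Z<\lambda_Y$, then $Y\cap Z\in p|Y\subseteq r$, and $(*)$ for $r$ applies.
- If $\lambda_Z\ge\lambda_Y$, then $Y\cap Z$ is a cut $Y\cap\gamma$. So $r|Z=r|\gamma$ belongs to both $W_Y$ and $W_\gamma$, and (C2) applies. ∎

Lemma 2 has two immediate consequences.

- **(A1)** *If $Y$ is small and $r\in\mathbb Q_Y$, then $r\cup\operatorname{Cut}(Y)\in\mathbb Q$.* Indeed, $\operatorname{Cut}(Y)\in V$ is a condition whose restriction to $Y$ is empty.
- **(A2)** *If $G$ is $\mathbb Q$-generic over $W$ and $Y$ is a frame of a member of $G$, then $G_Y=G\cap\mathbb Q_Y$ is $\mathbb Q_Y$-generic over $W$.* Indeed, any two members of $G_Y$ are extended by some $p|Y\in G_Y$. Also, any $p$ with frame $Y$ has an extension $p\cup r$ with $r$ in a given dense subset of $\mathbb Q_Y$.

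Say that a set $a\subseteq\kappa^+$ in $V$ *supports* $r\in\mathbb Q$ if $r\in W_a$, $\operatorname{dom}f_r\subseteq a\times a$, and every model in $r$ is a subset of $a$.

**Lemma 3.** *Let $Y$ be a model.*

(a) *Every condition belongs to $W_d$ for some countable $d$.*

(b) *A condition is in $\mathbb Q_Y$ if and only if it has a support $a\subseteq Y$ of size less than $\lambda_Y$.*

(c) *A set of size less than $\lambda_Y$ supports fewer than $\lambda_Y$ conditions.*

*Proof.* Let $r\in\mathbb Q_Y$. Cover $f_r$ and the generators of $r$ by a countable set $x\subseteq R_Y$ in $V$. Then $r\cap x\in W_d$ for some countable $d\subseteq Y$. We recover $r$ from $r\cap x$ by taking cuts, so $r\in W_d$. The case $Y=\kappa^+$ gives (a).

To obtain a support, add to $d$ all coordinates of the function entries in $x$ and all elements of the models in $x$. Each such model $Z$ has size at most $\lambda_Z^+<\lambda_Y$, so this support has size less than $\lambda_Y$. The converse in (b) is clear. Part (c) holds because $\lambda_Y$ is still inaccessible in $W_a$ when $|a|<\lambda_Y$. ∎

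## 4. Cardinals and clubs

From now on, $G$ denotes a $\mathbb Q$-generic filter over $W$.

**Lemma 4.**

(a) *Suppose that $X=e_\alpha[\lambda]$ is a model of height $\lambda\le\kappa$ and that $S_\alpha\cap\lambda$ is stationary in $\lambda$. Then $\mathbb Q_X$ preserves the regularity of $\lambda$.*

(b) *$\mathbb Q$ is $\kappa^+$-c.c. and preserves the regularity of $\kappa$.*

*Proof.* (a) Let $r\in\mathbb Q_X$, and let $\dot h$ be a $\mathbb Q_X$-name for a function from some $\tau<\lambda$ to $\lambda$. For $\mu<\lambda$, let $P_\mu$ be the set of conditions supported by $e_\alpha[\nu]$ for some $\nu<\mu$. By Lemma 3, the $P_\mu$ form a continuous increasing chain of sets of size less than $\lambda$, with union $\mathbb Q_X$. Moreover, $P_\mu=\mathbb Q_{e_\alpha[\mu]}$ when $\mu\in S_\alpha$.

For club many $\mu<\lambda$ we have $r\in P_\mu$ and the following closure property: for every $u\in P_\mu$ and $\xi<\tau$, some extension of $u$ in $P_\mu$ forces $\dot h(\xi)<\mu$. Choose such a $\mu$ in $S_\alpha$, and put $Y=e_\alpha[\mu]$. By (A1), $r'=r\cup\operatorname{Cut}(Y)$ is a condition, and it belongs to $\mathbb Q_X$.

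Given $p\le r'$ in $\mathbb Q_X$ and $\xi<\tau$, extend $p|Y$ to some $u\in\mathbb Q_Y$ forcing $\dot h(\xi)<\mu$. By Lemma 2, $p\cup u$ is a condition, and it belongs to $\mathbb Q_X$. Hence $r'$ forces that the range of $\dot h$ is contained in $\mu$.

(b) By Lemma 3, $\mathbb Q$ is the increasing union of the $\mathbb Q_\beta$ for $\kappa\le\beta<\kappa^+$, and each of these has size at most $\kappa$. Also, $\mathbb Q_\gamma=\bigcup_{\kappa\le\beta<\gamma}\mathbb Q_\beta$ whenever $\gamma>\kappa$ has cofinality $\kappa$.

Let $\langle p_\gamma:\gamma<\kappa^+\rangle$ be conditions. By Fodor's lemma, $p_\gamma|\gamma$ is constant on a stationary set of $\gamma>\kappa$ of cofinality $\kappa$. Choose $\gamma<\gamma'$ in this set with $p_\gamma\in\mathbb Q_{\gamma'}$. Then $p_{\gamma'}|\gamma'\subseteq p_\gamma$, so the two conditions are compatible by Lemma 2.

By the chain condition, every subset of $\kappa$ in $W[G]$ belongs to $W[G_\alpha]$ for some $\alpha\in[\kappa,\kappa^+)$. Part (a), applied to $X=\alpha=e_\alpha[\kappa]$, shows that $\kappa$ is regular there. So $\kappa$ is regular in $W[G]$. ∎

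For $\kappa\le\alpha<\kappa^+$, put
$$D_\alpha=\{\lambda_Y:\alpha\in Y\in\mathcal M_p\text{ for some }p\in G\}.$$

**Lemma 5.** *The following hold in $W[G]$.*

(a) *Every $\theta<\kappa$ has cardinality at most $|\omega_1^V|$.*

(b) *Each $D_\alpha$ is unbounded in $\kappa$ and contains all its limit points below $\kappa$ of uncountable cofinality.*

*Proof.* Call $(\alpha,\eta)\in\kappa^+\times\kappa$ *free* for $p$ if no $(\alpha,\eta+n)$ with $n<\omega$ is in $\operatorname{dom}f_p$. To *write $c_\zeta$ at* a free pair $(\alpha,\eta)$ is to extend $f_p$ by
$$(\alpha,\eta+n)\mapsto c_\zeta(n)\qquad(n<\omega).$$
The restriction to a model $Y$ includes all the new entries if $\alpha,\eta\in Y$, and none of them otherwise. So the result is a condition provided that

> (†) every frame containing $\alpha$ and $\eta$ also contains $\zeta$.

By $(*)$ and (C2), every extension of the resulting condition also satisfies (†).

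(a) Given $p$ and $\zeta<\theta$, some pair $(0,\theta+\omega\cdot\xi)$ with $\xi<\omega_1^V$ is free. We may write $c_\zeta$ there, since a frame containing $\theta+\omega\cdot\xi$ contains $\zeta$. By density, each of the distinct reals $c_\zeta$, $\zeta<\theta$, is written at one of these $\omega_1^V$ pairs.

(b) Given $p$, choose $\beta\in(\alpha,\kappa^+)$ with $p\in\mathbb Q_\beta$. For all sufficiently large $\mu\in S_\beta$, the model $Y=e_\beta[\mu]$ satisfies $\alpha\in Y$ and, by Lemma 3, $p\in\mathbb Q_Y$. Then $p\cup\operatorname{Cut}(Y)$ forces $\mu\in D_\alpha$. So $D_\alpha$ is unbounded.

Now let $\lambda<\kappa$ have uncountable cofinality in $W$, and suppose that $p$ does not force $\lambda\in D_\alpha$. Only countably many heights occur in $p$. Choose $\eta<\lambda$ above all those that are less than $\lambda$, with $(\alpha,\eta)$ free. A frame of $p$ containing $\alpha$ and $\eta$ cannot have height less than or equal to $\lambda$, so it contains $\lambda$. We may therefore write $c_\lambda$ at $(\alpha,\eta)$. By (†), the resulting condition forces $D_\alpha\cap(\eta,\lambda]=\varnothing$. Thus densely many conditions force either that $\lambda\in D_\alpha$ or that $\lambda$ is not a limit point of $D_\alpha$. ∎

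## 5. Fusion

The union of a descending $\omega$-sequence of conditions is a precondition, but it may violate $(*)$. We will build sequences in which, for each frame $Y$, the part inside $Y$ eventually evolves by a rule belonging to $W_Y$.

In this section we work in $V$ unless stated otherwise, and the symbol $\Vdash$ refers to $\mathbb C$. A *term* is a $\mathbb C$-name that the empty condition forces to be in $\mathbb Q$.

Let $\dot g,\dot h$ be terms and let $K$ be a finite set of models. Write $\dot h\le_K\dot g$ if $\Vdash\dot h\supseteq\dot g$ and, for every $Y\in K$, there is a $Y$-name $\dot\Phi$ for a function such that
$$\Vdash\ \text{“if $Y$ is a frame of $\dot g$, then $\dot h|Y=\dot\Phi(\dot g|Y)$.”}$$

**Lemma 6 (one step).** *Let $K$ be a finite set of models, let $X$ be a model, and let $t\in\mathbb C$. Let $\dot g,\dot q_0,\dot q_1$ be terms such that*
$$\Vdash\ \dot q_0,\dot q_1\supseteq\dot g\ \text{ and }\ \dot q_0|X=\dot q_1|X.$$
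*Then there are a term $\dot h\le_K\dot g$ and $s_0,s_1\supseteq t$ in $\mathbb C$ such that $s_0{\upharpoonright}X=s_1{\upharpoonright}X$ and $s_i\Vdash\dot h\supseteq\dot q_i$ for $i<2$.*

*Proof.* Enlarge $K$ so that it contains $\kappa^+$ and is closed under intersections. Choose $s\supseteq t$ with the following property for all $Y\in K$ and $i<2$: it decides whether $Y$ is a frame of $\dot q_i$, and if so it forces $\dot q_i|Y=\dot r_{Y,i}$ for a particular $Y$-name $\dot r_{Y,i}$. This is possible by $(*)$, since $K$ is finite.

For each $Y\in K$ with $Y\not\subseteq X$, pick a point of $(Y\setminus X)\times\omega$ outside $\operatorname{dom}s$. Let $s_i$ extend $s$ by giving all these points the value $i$. Then $s_0{\upharpoonright}X=s_1{\upharpoonright}X$, and
$$\text{if $Y\in K$ and $s_0{\upharpoonright}Y$, $s_1{\upharpoonright}Y$ are compatible, then $Y\subseteq X$.}\tag{1}$$

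We define $\dot h$ by describing its value for an arbitrary generic $c$. Let $c'$ be $c$ overwritten by $s$. Put
$$g=\dot g^{\,c},\qquad q_i=\dot q_i^{\,c'}.$$
By (C3), $q_0,q_1\in\mathbb Q$ and $q_0|X=q_1|X$, although the $q_i$ need not extend $g$. Call $(Y,i)\in K\times2$ *active* if
$$s_i{\upharpoonright}Y\subseteq c,\qquad Y\text{ is a frame of both $g$ and $q_i$},\qquad g|Y\subseteq q_i.$$
Set
$$h=g\cup\bigcup\{q_i|Y:(Y,i)\text{ is active}\}.$$
If $s_i\subseteq c$, then $c'=c$ and $(\kappa^+,i)$ is active, so $h\supseteq\dot q_i^{\,c}$, as required. Two things remain to be checked.

*The set $h$ is a condition.* If $(Y,i)$ and $(Z,j)$ are both active, then
$$(q_j|Z)|Y\subseteq q_i|Y.$$
This is trivial if $i=j$. If $i\ne j$, then $Y\cap Z\subseteq X$ by (1), and we use $q_0|X=q_1|X$.

Now add the active pieces to $g$ one at a time. When we come to $q_i|Y$, the condition built so far has $Y$ as a frame, and its restriction to $Y$ is contained in $q_i|Y\in\mathbb Q_Y$. By Lemma 2, adding this piece gives a condition.

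*We have $\dot h\le_K\dot g$.* Let $Y\in K$ be a frame of $g$. If $(Z,i)$ is active, then so is $(Y\cap Z,i)$. Indeed, $Y\cap Z$ is a frame of $g$ by (F1). It is then a frame of $q_i$ by (F2), because $Z$ is a frame of both conditions and $g|Z\subseteq q_i$. The other two requirements pass to $Y\cap Z$ trivially. Therefore
$$h|Y=(g|Y)\cup\bigcup\{q_i|Z:(Z,i)\text{ is active and }Z\subseteq Y\}.\tag{2}$$

Put $u=g|Y$, and let $Z\in K$ with $Z\subseteq Y$. If $s_i{\upharpoonright}Z\subseteq c$, then $c'{\upharpoonright}Z=c{\upharpoonright}Z$. Using (F2), we see that $(Z,i)$ is active exactly when

- $s_i{\upharpoonright}Z\subseteq c$;
- $s$ forces that $Z$ is a frame of $\dot q_i$;
- $\lambda_Z=\lambda_Y$ or $Z\in u$; and
- $u|Z\subseteq\dot r_{Z,i}^{\,c\upharpoonright Z}$.

In that case $q_i|Z=\dot r_{Z,i}^{\,c\upharpoonright Z}$. So (2) computes $h|Y$ from $u$ by a rule that mentions only $c{\upharpoonright}Y$ and fixed objects of $V$. Let $\dot\Phi$ be a $Y$-name for the function that this rule defines on the subsets of $R_Y$ in $W_Y$. ∎

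For the next three lemmas we use the following notation. Let $N\prec H_\chi$ be countable, with $\chi$ large and regular, and suppose that $N$ contains $\kappa$, $\langle e_\alpha:\kappa\le\alpha<\kappa^+\rangle$ and $\mathbb C*\dot{\mathbb Q}$. Write the set of models belonging to $N$ as an increasing union of finite sets $K_n$. List $\mathbb C\cap N$ as $\langle t_n:n<\omega\rangle$, with each element occurring infinitely often. For every $t\in\mathbb C$, we have $t\cap N=t_n$ for infinitely many $n$. For these $n$,
$$t\text{ is compatible with every extension of $t_n$ that belongs to }N.\tag{3}$$

**Lemma 7 (limit).** *If $\dot g_n\in N$ are terms with $\dot g_{n+1}\le_{K_n}\dot g_n$ for all $n$, then $\Vdash\bigcup_n\dot g_n\in\dot{\mathbb Q}$.*

*Proof.* In $W$, put $g_n=\dot g_n^{\,c}$ and $g=\bigcup_ng_n$. We must verify $(*)$ for $g$.

By Lemma 3(a) and mixing over a countable maximal antichain, every term is forced to equal a single $d$-name for some countable $d$. By the c.c.c., its generators can also be taken from a fixed countable set in $V$. For $\dot g_n$, both countable sets can be chosen in $N$, so they are subsets of $N$. Thus $g$ has generators that belong to $N$. Also, $V$ contains a sequence of $(N\cap\kappa^+)$-names for the $g_n$, so $g\in W_{N\cap\kappa^+}$.

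First let $Y\in N$ be a frame of $g$. Choose $m$ such that $Y\in K_m$ and $Y$ is a frame of $g_m$. Then $g_m|Y\in W_Y$, and
$$g_{n+1}|Y=\Phi_n(g_n|Y)\qquad(n\ge m),$$
where the $\Phi_n$ are the values of a sequence of $Y$-names in $V$. This recursion can be carried out in $W_Y$, so $g|Y\in W_Y$. By (C2), in fact $g|Y\in W_{Y\cap N}$.

An arbitrary frame $Z$ of $g$ is a cut $Y\cap\gamma$ of a frame $Y\in N$, where $Y$ is a generator or $\kappa^+$. Let $\gamma'=\min(N\cap[\gamma,\kappa^+])$ and $Y'=Y\cap\gamma'$. Then $Y'\in N$ is a frame of $g$, and $Y'\cap N\subseteq Z\subseteq Y'$. Hence
$$g|Z=(g|Y')|Z\in W_{Y'\cap N}\subseteq W_Z.\qquad∎$$

**Lemma 8.** *$\mathbb Q$ adds no new $\omega$-sequences of elements of $W$.*

*Proof.* Let $\dot g_0$ be a term, and let $\langle\dot E_n:n<\omega\rangle$ be names for a decreasing sequence of dense open subsets of $\mathbb Q$. Take $N$ containing these objects.

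Given $\dot g_n\in N$, choose a term $\dot q\in N$ forced to extend $\dot g_n$ and to lie in $\dot E_n$. Apply Lemma 6 inside $N$ to $K_n$ and $t_n$, with $\dot q_0=\dot q_1=\dot q$ and $X=\kappa^+$. This gives $\dot g_{n+1}\le_{K_n}\dot g_n$ and $s^n\supseteq t_n$, both in $N$, such that $s^n\Vdash\dot g_{n+1}\in\dot E_n$.

By (3) and genericity, $s^n\subseteq c$ for infinitely many $n$. So $\bigcup_n\dot g_n^{\,c}$, which is a condition by Lemma 7, extends $\dot g_0^{\,c}$ and belongs to every $E_n$. ∎

**Lemma 9.** *Let $X$ be a frame of a member of $G$. Let $b:\omega_1\to\kappa$ belong to $W[G]$, and suppose that $b{\upharpoonright}\delta\in W_X$ for all $\delta<\omega_1$. Then $b\in W[G_X]$.*

*Proof.* Suppose not. Then in $W$ there are a condition $p$ with frame $X$ and a name $\dot b$ that $p$ forces to be a counterexample.

*Claim.* In $W$, every $g\le p$ has a *splitting pair*: extensions $q_0,q_1$ with $q_0|X=q_1|X$ that force different values for some $\dot b(\xi)$.

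Suppose that $g$ has no splitting pair, and take a generic $G$ containing $g$. For $\xi<\omega_1$, consider the conditions $q\le g$ that decide $\dot b(\xi)$ and satisfy $q|X\in G_X$. Some such $q$ belongs to $G$. If $q_0,q_1$ are any two of them, choose $r\in G_X$ extending $q_0|X$ and $q_1|X$. By Lemma 2, $q_0\cup r$ and $q_1\cup r$ are conditions. Both have restriction $r$ to $X$, so they force the same value for $\dot b(\xi)$. This defines $\dot b^G$ in $W[G_X]$, contrary to the choice of $p$. The claim follows.

By (C3), the existence of such $p$ and $\dot b$ is forced by the empty condition of $\mathbb C$. So in $V$ we may fix a term $\dot g_0$ for such a $p$, and regard $\dot b$ as a $\mathbb C*\dot{\mathbb Q}$-name. Take $N$ containing $X$, $\dot g_0$ and $\dot b$, and put $\delta=N\cap\omega_1$.

Given $\dot g_n\in N$, work inside $N$. Choose terms $\dot q_0,\dot q_1$ forced to be a splitting pair for $\dot g_n$. Extend $t_n$ to decide a coordinate $\xi_n$ at which they split, and the two values $\beta^n_0\ne\beta^n_1$ that they force there. Lemma 6 now gives $\dot g_{n+1}\le_{K_n}\dot g_n$ and $s^n_0,s^n_1\supseteq t_n$, all in $N$, such that
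$$s^n_0{\upharpoonright}X=s^n_1{\upharpoonright}X\qquad\text{and}\qquad(s^n_i,\dot g_{n+1})\text{ forces }\dot b(\xi_n)=\beta^n_i\quad(i<2).$$
Note that $\xi_n<\delta$.

By Lemma 7 there is a term $\dot g$ for $\bigcup_n\dot g_n$. Since $(\varnothing,\dot g)$ forces $\dot b{\upharpoonright}\delta\in W_X$, there are $(t,\dot h)\le(\varnothing,\dot g)$ and an $X$-name $\dot y$ such that $(t,\dot h)$ forces $\dot b{\upharpoonright}\delta=\dot y$.

Choose $n$ with $t_n=t\cap N$. By (3), each $(t\cup s^n_i,\dot h)$ is a condition, and it forces $\dot y(\xi_n)=\beta^n_i$. Since $\dot y$ is an $X$-name, this equation is already forced by $(t\cup s^n_i){\upharpoonright}X$. But that restriction is the same for $i=0$ and $i=1$, a contradiction. ∎

## 6. Proof of the theorem

By Lemmas 4(b) and 8, $\mathbb Q$ is $\kappa^+$-c.c. and adds no new $\omega$-sequences, and $\omega_1^V$, $\kappa$ and $(\kappa^+)^V$ remain regular in $W[G]$. By Lemma 5(a), $\kappa=\omega_2$ there.

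Work in $W[G]$, and let $A=\langle a_\xi:\xi<\kappa\rangle$ be given. We find a club disjoint from $B(A)\cap\operatorname{Cof}(\omega_1)$. Only countable subsets of $\kappa$ can be proper initial segments of a witness at a point of cofinality $\omega_1$. So we may assume that every $a_\xi$ is such a set.

By Lemma 8 and (C1), each $a_\xi$ belongs to $W_{d_\xi}$ for some countable $d_\xi\subseteq\kappa^+$. Choose $\alpha\in[\kappa,\kappa^+)$ with $d_\xi\subseteq\alpha$ for all $\xi<\kappa$. By Lemma 5(b), the set
$$C=\{\lambda<\kappa:\lambda\text{ is a limit point of }D_\alpha\text{ and }d_\xi\subseteq e_\alpha[\lambda]\text{ for all }\xi<\lambda\}$$
is a club.

Suppose that $\lambda\in C\cap B(A)$ has cofinality $\omega_1$. By Lemma 5(b), $\lambda\in D_\alpha$. So some $p\in G$ contains a model $Y$ of height $\lambda$ with $\alpha\in Y$. Then
$$X=Y\cap\alpha=e_\alpha[\lambda]$$
is a frame of $p$. By the definition of a model, $S_\alpha\cap\lambda$ is stationary in $\lambda$ in $V$, and hence in $W$. By (A2) and Lemma 4(a), $\lambda$ is regular in $W[G_X]$.

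Let $b:\omega_1\to\lambda$ be the increasing enumeration of a set witnessing $\lambda\in B(A)$. Each $b{\upharpoonright}\delta$ with $\delta<\omega_1$ enumerates some $a_\xi$ with $\xi<\lambda$. Since $d_\xi\subseteq X$, it belongs to $W_X$. Lemma 9 gives $b\in W[G_X]$. But $b$ is cofinal in $\lambda$, and $\lambda>\omega_1$ is regular in that model. This is a contradiction.

Thus $B(A)\cap\operatorname{Cof}(\omega_1)$ is nonstationary for every $A$, and $I[\omega_2]$ contains no stationary subset of $\operatorname{Cof}(\omega_1)$. ∎

## References

1. J. Baumgartner, A. Taylor and S. Wagon, *On splitting stationary subsets of large cardinals*, J. Symbolic Logic 42 (1977), 203–214.
2. T. Gilton and J. Krueger, *Mitchell's theorem revisited*, Ann. Pure Appl. Logic 168 (2017), 922–1016. arXiv:1506.01983.
3. J. D. Hamkins, *Extensions with the approximation and cover properties have no new large cardinals*, Fund. Math. 180 (2003), 257–277.
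4. W. J. Mitchell, *Aronszajn trees and the independence of the transfer property*, Ann. Math. Logic 5 (1972/73), 21–46.
5. W. J. Mitchell, *A weak variation of Shelah's $I[\omega_2]$*, J. Symbolic Logic 69 (2004), 94–100.
6. W. J. Mitchell, *$I[\omega_2]$ can be the nonstationary ideal on $\operatorname{Cof}(\omega_1)$*, Trans. Amer. Math. Soc. 361 (2009), 561–601. arXiv:math/0407225.
7. R. Mohammadpour and B. Veličković, *Guessing models and the approachability ideal*, J. Math. Log. 21 (2021). arXiv:1802.10125.
8. S. Shelah, *Reflecting stationary sets and successors of singular cardinals*, Arch. Math. Logic 31 (1991), 25–53.
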